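\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{MN}{Theorem (Morrison and Noel)}
\newtheorem*{SaSh}{Lemma (Sauer, Shelah)}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\Ex{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}

\begin{document}
\title[Bootstrap percolation with a growing threshold]{Bootstrap percolation with a growing threshold on tori of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $r$-neighbour bootstrap percolation, a vertex of a graph becomes infected once $r$ of its neighbours are, and never recovers. Balogh, Bollob\'as and Morris asked for the critical probability of this process on the torus $[n]^d$ when $r = o(d)$, and in particular when it is asymptotic to $r$ divided by the degree.

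We show that, however large $n$ may be, the answer is governed by one parameter, $s \approx r - \log_* n$. We find the critical probability up to a factor of $1+o(1)$ whenever $s \gg \sqrt{\log d \log\log d}$, and slightly less precisely whenever $s \gg \log\log d$. For $0 \le s \le \frac12\log\log d$ the formula breaks down, and the critical probability is smaller than every power of $1/d$. In particular, it is asymptotic to $r$ divided by the degree if and only if $r \gg \log d + \log_* n$.

The main new ingredient is a bound on the VC dimension of the closure of a small set. It allows a multi-scale argument to climb from polylogarithmic to polynomial scales while spending only $O(\log\log d)$ of the threshold.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that some vertices of a graph $G$ carry an infection, that a healthy vertex catches it as soon as at least $r$ of its neighbours have it, and that no vertex ever recovers. This is the \emph{$r$-neighbour bootstrap process} of Chalupa, Leath and Reich~\cite{CLR}. If $A$ is the set of vertices infected at the start, we write $[A]_r$ for the set of those infected eventually. It is the smallest superset of $A$ that is \emph{$r$-closed}, in the sense that no vertex outside it has $r$ neighbours inside it. We say that $A$ \emph{percolates} if $[A]_r = V(G)$. From now on $A$ contains each vertex independently with probability $p$, and the \emph{critical probability} is
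$$p_c(G,r) \, = \, \sup\big\{ p \, : \, \Pr_p(A \text{ percolates}) \le 1/2 \big\}.$$

Our graph will be the torus $[n]^d = (\Z/n\Z)^d$. Its degree, which we denote by $\Delta$, is $2d$ when $n \ge 3$, and is $d$ for the hypercube $[2]^d$. We write $\log^{(k)}$ and $\exp^{(k)}$ for the $k$-fold iterates of the natural logarithm and the exponential, and $\log_* n$ for the largest $k$ with $\log^{(k)} n \ge 1$.

The case of fixed $d \ge r \ge 2$ is well understood. Aizenman and Lebowitz~\cite{AL}, Cerf and Cirillo~\cite{CC} and Cerf and Manzo~\cite{CM} showed that the critical probability of the grid then has order $(\log^{(r-1)} n)^{-(d-r+1)}$. The constant was found by Holroyd~\cite{Hol} for $d = 2$, and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in general.

When $d \to \infty$, most of what is known concerns the two ends of the range of thresholds. For $r = 2$ and $d \gg \log n$, precise results were obtained in~\cite{BB,BBM2}. For the majority rule $r = \Delta/2$, Balogh, Bollob\'as and Morris~\cite{BBM} proved that $p_c = 1/2 + o(1)$ if $d \ge (\log\log n)^2 \log\log\log n$, and found the second term for the hypercube; Collares, Erde, Geisler and Kang~\cite{CEGK1,CEGK2} extended this to many other graphs.

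Two problems about tori were posed in~\cite{BBM}. The first asks how the critical probability for the majority rule falls from $1/2$ to $0$ as $n$ grows. It was solved recently by Koval and Peres~\cite{KP}, who showed that $p_c([n]^d,d) \to (1-\theta)/(2-\theta)$ if $n \ge 3$ and $(\log_* n)/d \to \theta \in [0,1]$. The second asks for $p_c([n]^d,r)$ when $2 \le r \ll d$, and in particular for which functions $n$ and $r$ it is asymptotic to the naive guess $r/\Delta$. (It is stated there with $d$ in place of $\Delta$, which is the right normalisation only for $n = 2$.) The closest result we know of is due to Zhu~\cite{Zhu}, who found the first two terms for the hypercube when $r = d^{a+o(1)}$ with $0 < a < 1$.

In this paper we shall study the second problem, with no restriction on $n$. We shall answer its particular question completely, and determine $p_c$ asymptotically unless $r - \log_* n = O(\sqrt{\log d\log\log d})$. The difficulty lies in the lower bound for small thresholds. The arguments of~\cite{BBM,CEGK1,KP,Zhu} lower the threshold several times, each time by a large amount, so that a late infection forces a rapidly branching tree of earlier ones. When $r$ is logarithmic in $d$, or smaller, there is little room for this, and we shall proceed differently.

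We state our results in Section~\ref{results} and collect some tools in Section~\ref{tools}. The upper bounds are proved in Section~\ref{uppersec}, the lower bounds for small thresholds in Section~\ref{smallsec}, and those for large thresholds in Section~\ref{largesec}. Section~\ref{qusec} contains open problems, and the tools are proved in an appendix.

\section{Main Results}\label{results}

Throughout, $n = n(d) \ge 2$ and $r = r(d) \ge 2$ are arbitrary functions, all asymptotics are as $d \to \infty$, and $d$ is assumed to be large. We write $f \ll g$ for $f = o(g)$. Define
$$m \, = \, \min\big\{ k \ge 0 \, : \, n \le \exp^{(k)}(d) \big\} \qquad \text{and} \qquad s \, = \, r - m.$$
We call $s$ the \emph{effective threshold}. Note that $0 \le \log_* n - m \le \log_* d$. For $a \ge 0$, let $\psi(a)$ be the unique $x \in (0,1]$ such that $x e^{1-x} = e^{-a}$. The function $\psi$ is continuous and decreasing, with $\psi(0) = 1$, $\psi(a) \le e^{-a}$, and $\psi(a) \sim e^{-1-a}$ as $a \to \infty$.

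\begin{thm}\label{main}
If $r \ll d$ and $s \gg \log\log d$, then
$$p_c\big([n]^d,r\big) \, = \, \frac{s}{\Delta} \, \psi\Big( \frac{\log d}{s} \Big) \exp\bigg( o(1) + O\Big( \frac{\log d \, \log\log d}{s^2} \Big) \bigg).$$
In particular,
$$\frac{\Delta}{s} \cdot p_c\big([n]^d,r\big) \, = \, \begin{cases}
1 + o(1) & \text{if } s \gg \log d,\\
\psi(1/\alpha) + o(1) & \text{if } s/\log d \to \alpha \in (0,\infty),\\
\big(e^{-1} + o(1)\big) \, d^{-1/s} & \text{if } \sqrt{\log d \log\log d} \ll s \ll \log d,\\
d^{-(1+o(1))/s} & \text{if } \log\log d \ll s \ll \log d.
\end{cases}$$
\end{thm}

The theorem remains true if $s$ is replaced by $r - \log_* n$. Together with its proof, it gives the characterisation asked for in~\cite{BBM}.

\begin{cor}\label{char}
Let $2 \le r \ll d$. Then $p_c([n]^d,r) = (1+o(1))\,r/\Delta$ if and only if $r \gg \log d + \log_* n$.
\end{cor}

The condition $s \gg \log\log d$ in Theorem~\ref{main} is essentially best possible. Just below it, the critical probability is smaller than any power of $1/d$.

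\begin{thm}\label{small}
Let $r \le d/2$ and $0 \le s \le \frac12 \log\log d$. Then
$$p_c\big([n]^d,r\big) \, \le \, \exp\big( - d^{\,3^{-s-4}} \big),$$
and if $s \ge 400$ then
$$p_c\big([n]^d,r\big) \, \ge \, \exp\big( - d^{\,2^{-s/20}} \big).$$
\end{thm}

For fixed $r$, it was conjectured in~\cite{BBM2} that $p_c([2]^d,r) = \exp(-\Theta(d^{1/2^{r-1}}))$. Theorem~\ref{small} is a coarse version of this statement, but is uniform in $n$ and $r$. Our last theorem continues the picture up to the majority rule.

\begin{thm}\label{large}
If $r \le \Delta/2$ and $s \gg (\log d)^2$, then
$$p_c\big([n]^d,r\big) \, = \, \big(1 + o(1)\big) \, \frac{r - m}{\Delta - m}.$$
\end{thm}

For $r = d$ this gives back the curve of Koval and Peres~\cite{KP}, who in that case also found the next term. We need Theorem~\ref{large} in order to prove Theorem~\ref{main} when $s$ is large, and our proof of its lower bound differs from theirs.

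The formula in Theorem~\ref{main} is easy to explain. A large infected box grows by filling its faces, each face fills by growing a box of one dimension fewer, and so on. Each level of this recursion supplies one infected neighbour and costs one exponential in the side length, so about $m$ levels are available. At the bottom level the threshold is $s$, and the infection takes off once a vertex has probability about $1/d$ of having $s$ neighbours in $A$.

For the lower bound, we remove from the process all connected patches of infection of size $(\log d)^3$, and show that what remains does little. The removed patches are rare. We split them into layers, ordered by rarity, such that each layer has a small closure under some rule with a bounded threshold. Such a layer can give only boundedly many infected neighbours to a vertex outside its closure. Hierarchical decompositions of noise go back to G\'acs~\cite{Gacs}, and Koval and Peres use a cover by rectangles, each scale of which costs one unit of threshold. Their cover starts from events of probability at most $e^{-d^2}$, whereas our patches are far more common than that. We bridge this gap in only $O(\log\log d)$ layers, using the fact that the $17$-neighbour closure of $N$ points has at most $\exp(O(N^{1/6}\log (dN)))$ points.

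\section{Tools}\label{tools}

The statements in this section are standard or simple, and those that we do not quote are proved in the appendix. We write $V$ for the vertex set of the torus, $\Gamma(v)$ for the neighbourhood of $v$, $B(Z,\rho)$ for the set of vertices within graph distance $\rho$ of $Z$, and $e(S)$ for the number of edges spanned by $S$. The \emph{diameter} of a set always refers to the $\ell_\infty$-metric, and $\log_2$ is the binary logarithm. We use $\eps$ for a small positive constant.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[$(a)$] If $S$ is a finite non-empty subset of $[n]^d$ or $\Z^d$, then $e(S) \le |S| \log_2 |S|$.
\item[$(b)$] Two distinct vertices of $[n]^d$ have at most two common neighbours.
\item[$(c)$] In a graph of maximum degree $D \ge 2$, each vertex lies in at most $(eD)^j$ connected sets of size $j$.
\end{enumerate}
\end{lemma}

For $0 < \mu \le u$, set
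$$\Phi(u,\mu) \, = \, u \log(u/\mu) - u + \mu \qquad \text{and} \qquad \lambda(u) \, = \, u \, \psi\Big( \frac{\log d}{u} \Big),$$
so that $\Phi(u,\lambda(u)) = \log d$.

\begin{lemma}\label{rate}
\begin{enumerate}
\item[$(a)$] If $X$ is a binomial random variable with mean at most $\mu j$, and $\mu \le u$, then $\Pr(X \ge uj) \le e^{-j\Phi(u,\mu)}$.
\item[$(b)$] $\Phi\big(u,(1-\eps)\lambda(u)\big) \ge \log d + \eps^2 u/2$.
\item[$(c)$] If $\lambda(u) \le \mu \le u$, then $\Phi(u,\mu) \le \log d - (u - \mu)\log\big(\mu/\lambda(u)\big)$.
\item[$(d)$] $0 \le \lambda'(u)/\lambda(u) \le 2/u + (\log d)/u^2$.
\end{enumerate}
\end{lemma}

The next lemma is a Peierls estimate for events with a short range of dependence.

\begin{lemma}\label{peierls}
Let $W$ be a finite subset of $[n]^d$ or $\Z^d$, let $2 \le \rho \le \sqrt d$ be an integer, and let $N \ge 2^{d/4}$. For each $v \in W$, let $E_v$ be an event that is determined by $A \cap B(v,\rho)$ and fails with probability at most $(2d+1)^{-6\rho}$. Then the probability that $E_v$ fails at every vertex of some connected subset of $W$ of size at least $N$ is at most $|W| e^{-\sqrt N}$.
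\end{lemma}

In the lower bounds we shall track the newly infected vertices. Suppose each vertex $v$ is given a number $g(v)$, to be thought of as the number of its neighbours that are infected at the start. Unless we say otherwise, $g(v) = |\Gamma(v) \cap A|$. A finite set $S$ is \emph{$r$-legal} if it is disjoint from $A$ and can be ordered so that each $v \in S$ is preceded by at least $r - g(v)$ of its neighbours. A finite set $S$, which may meet $A$, is \emph{$r$-heavy} if
$$\sum_{v \in S} g(v) + e(S) \, \ge \, (r-1)|S|.$$
The set $[A]_r \setminus A$ is $r$-legal, each component of an $r$-legal set is $r$-legal, and every $r$-legal set is $r$-heavy. The following is a form of the lemma of Aizenman and Lebowitz~\cite{AL}.

\begin{lemma}\label{ALlemma}
Let $S$ be a connected $r$-legal set, and let $N$ and $t$ be positive integers.
\begin{enumerate}
\item[$(a)$] If $|S| \ge N \ge r$, then $S$ contains a connected $r$-heavy set $S'$ with $N \le |S'| \le 2N$.
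\item[$(b)$] If $S$ has diameter at least $t$, then for some $v \in S$ the set $S \cap (v + [-t,t]^d)$ contains a connected $r$-legal set of diameter at least $t$.
\end{enumerate}
\end{lemma}

The union of an $a$-closed set and a $b$-closed set is $(a+b-1)$-closed. This has the following consequence.

\begin{obs}\label{union}
$[X \cup Y]_{a+b-1} \subset [X]_a \cup [Y]_b$.
\end{obs}

We shall use Harris's inequality, the Chernoff bound for the lower tail of a binomial, and Bernstein's inequality. The last of these says that if $Y$ is a sum of independent centred variables, each bounded by $\tau$, then
$$\Pr(Y \ge y) \, \le \, \exp\Big( - \frac{y^2}{2\,\mathrm{Var}(Y) + 2\tau y/3} \Big).$$
Finally, we quote two extremal results. The first is contained in~\cite[Theorem~1.3]{MN}, and the second is from~\cite{Sauer,Shelah}.

\begin{MN}
If $j \ge h \ge 2$, then every set that percolates in the $h$-neighbour process on $[2]^j$ has at least $\frac1h \binom{j-2}{h-1}$ elements.
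\end{MN}

A family of sets \emph{shatters} a set $T$ if every subset of $T$ is the intersection of $T$ with a member of the family.

\begin{SaSh}
A family of subsets of an $N$-set which shatters no set of more than $j$ elements has at most $(N+1)^j$ members.
\end{SaSh}

\section{Proof of the upper bounds}\label{uppersec}

We first reduce percolation to a local condition, and then check this condition in three ranges of $s$. The reduction grows boxes one face at a time, as in Schonmann~\cite{Sch}. Like Koval and Peres~\cite{KP}, we let a face use the elements of $A$ that lie just outside it.

Throughout this section $r \le \Delta/2$, and we set
$$k \, = \, \min\big\{ r - 1, \, \max\{m-3,0\} \big\}, \qquad \text{so that} \qquad r - k \, \le \, \max\{s+3,1\}.$$
A \emph{$j$-face} is a finite box $F \subset \Z^d$, together with a set $I$ of $j$ directions in which $F$ has side $1$, and a sign $\sigma_i$ for each $i \in I$. The other directions are \emph{free}, and in these the sides of $F$ must be at least $2$. The \emph{walls} of $F$ are the translates $F - \sigma_i e_i$, for $i \in I$. In the \emph{process in $F$}, the walls and the elements of $A$ are infected at the start, and only vertices of $F$ may be infected later. We call $F$ \emph{good} if this process infects all of $F$. This event is increasing, and is determined by $A \cap B(F,1)$.

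Call $n$ \emph{small} if $n < 2^{10d} + 2$. In that case $m \le 2$, so $k = 0$, and we make the convention that the only face is the torus itself, with every direction free. Whether or not $n$ is small, a vertex of a $k$-face has $k$ neighbours in the walls and $\Delta - k$ others.

We say that $p$ is \emph{locally sufficient} if, for every $k$-face $F$, there are events $\{E_v\}_{v \in F}$ as in Lemma~\ref{peierls} such that $E_v$ implies that $v$ is infected by the process in $F$.

\begin{prop}\label{reduce}
If $p \ge e^{-d}$ is locally sufficient, then $A$ percolates on $[n]^d$ with probability $1 - o(1)$.
\end{prop}

\begin{proof}
Suppose first that $n$ is small, and let $H$ be a component of $V \setminus [A]_r$. Every vertex of $H$ has at least $\Delta - r + 1 > d/2$ neighbours in $H$, so $|H| \ge 2^{d/4}$ by Lemma~\ref{geom}$(a)$. The event $E_v$ fails for each $v \in H$. By Lemma~\ref{peierls}, such a component exists with probability at most $n^d \exp(-2^{d/8}) = o(1)$.

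Now suppose that $n$ is not small. Say that a face has \emph{size} $L$ if each of its free sides is $L$ or $L+1$, and let $\eta_j(L)$ be the largest probability that a $j$-face of size $L$ is not good. Set $L_k = 2^{10d}$, and $L_j = \lceil \exp(L_{j+1}^{2d}) \rceil$ for $j < k$.

\medskip
\noindent\underline{Claim}: $\eta_j(L) \le L^{-4^{j+1}}$ for all $0 \le j \le k$ and $L \ge L_j$.

\begin{proof}[Proof of claim]
We use downward induction on $j$. Let $F$ be a $k$-face of size $L$ that is not good, and let $H$ be a component of the set of vertices of $F$ that stay healthy. Then $H$ meets two opposite sides of $F$ in some free direction. Indeed, otherwise we could choose a sign $\tau_i$ for each free direction $i$ so that $H + \tau_i e_i \subset F$. A vertex of $H$ maximising $\sum_i \tau_i v_i$ would then have an infected neighbour in each free direction, and hence $d \ge r$ infected neighbours in all. Thus $|H| \ge L$, and Lemma~\ref{peierls} gives
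$$\eta_k(L) \, \le \, (L+1)^d e^{-\sqrt L} \, \le \, L^{-4^d} \, \le \, L^{-4^{k+1}}.$$

Next let $j < k$, let $a = 4^{j+1}$, and let $F$ be a $j$-face of size $L \ge L_j$. By a \emph{cube} we mean a sub-box of $F$ whose free sides are equal, regarded as a $j$-face with the same $I$ and $\sigma$. A cube of side $t_0$ can be grown to $F$, or to any larger cube containing it, by adding one layer at a time, always extending a shortest unfinished side. Each layer is a $(j+1)$-face, whose new wall lies in the box built so far. For each $t \ge t_0$, at most $d$ of the layers are used at size $t$. If the initial cube is infected and all the layers are good, then the final box is infected.

Let $\ell = \lceil \sqrt L \rceil$, and choose $\lceil \sqrt L/2 \rceil$ cubes of side $\ell$ at pairwise distance at least $3$. Each can be grown from a cube of side $L_{j+1}$ that is contained in $A$. By Harris's inequality and the induction hypothesis, each is therefore good with probability at least
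$$p^{L_{j+1}^d} \prod_{t \ge L_{j+1}} \big(1 - t^{-4a}\big)^d \, \ge \, \tfrac12 \exp\big( -d L_{j+1}^d \big) \, \ge \, L^{-1/4},$$
and these events are independent. For each of the cubes, fix a sequence of layers that grows it to $F$. If $F$ is not good, then either none of the cubes is good, or one of these layers is not good. Hence
$$\eta_j(L) \, \le \, \exp\big( - L^{1/4}/2 \big) + L d \sum_{t \ge \ell} t^{-4a} \, \le \, \exp\big( - L^{1/4}/2 \big) + 2d L^{3/2 - 2a} \, \le \, L^{-a},$$
since $4 \le a \le 4^d$ and $L \ge \exp(2^{20d^2})$.
\end{proof}

We have $L_0 \le n - 2$. This is clear if $k = 0$. Otherwise $k \le m - 3$, and since $L_k^{3d} \le \exp^{(2)}(d)$ and $L_j^{3d} \le \exp(L_{j+1}^{3d})$, we get $L_0^{3d} \le \exp^{(m-1)}(d) < n$. Now cover the torus by $2^d$ cubes of side $n-2$. Each of these, together with its neighbours, embeds in the torus, so may be treated as a $0$-face. By the claim, all of them are good with probability at least $1 - 2^d (n-2)^{-4} = 1 - o(1)$.
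\end{proof}

When the effective threshold is much larger than $\log d$, one step of the process is enough.

\begin{lemma}\label{onestep}
If $u \ge r - k$ and $u \gg \log d$, then every $p \ge (1+\eps)u/(\Delta - k)$ is locally sufficient.
\end{lemma}

\begin{proof}
Let $E_v$ be the event that at least $u$ of the $\Delta - k$ neighbours of $v$ outside the walls are in $A$. By the Chernoff bound it fails with probability at most $e^{-\Omega(\eps^2 u)} \le (2d+1)^{-12}$, so we may take $\rho = 2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{large}]
Apply Lemma~\ref{onestep} with $u = s + 3$, note that $k \le m$, and use Proposition~\ref{reduce}.
\end{proof}

For smaller thresholds we use two steps.

\begin{lemma}\label{twostep}
Let $r \ll d$, and let $u \ge r - k$ be an integer with $\log\log d \ll u = O(\log d)$. Then $p = (1+\eps)\lambda(u)/\Delta$ is locally sufficient, for every sufficiently small constant $\eps > 0$.
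\end{lemma}

\begin{proof}
Since $u = O(\log d)$, we have $\lambda(u) \le (1-\beta)u$ for some constant $\beta > 0$. Let $\eps \le \beta/2$. Given a vertex $v$ of a $k$-face $F$, choose a set $J$ of $\lfloor d/\log d \rfloor$ free directions, and for each $i \in J$ a neighbour $y_i \in F$ of $v$ in direction $i$. Call $y_i$ \emph{ready} if at least $u$ of its neighbours in free directions outside $J$ are in $A$. Let $E_v$ be the event that at least $u$ of the $y_i$ are ready. A ready vertex is infected in one step, so $E_v$ implies that $v$ is infected in two.

Each $y_i$ has $D = (1-o(1))\Delta$ neighbours in free directions outside $J$, and these sets of neighbours are disjoint. Set $\mu = Dp$. Then $\mu \le (1 - \beta/2)u$ and $\log(\mu/\lambda(u)) \ge \eps/2$. As $u^2 \ll D$, Stirling's formula and Lemma~\ref{rate}$(c)$ show that the $y_i$ are ready, independently, with probability at least
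$$\binom{D}{u} p^u (1-p)^{D-u} \, = \, \big(1+o(1)\big) \frac{e^{-\mu}\mu^u}{u!} \, \ge \, \frac{e^{-\Phi(u,\mu)}}{3\sqrt u} \, \ge \, \frac{e^{\beta\eps u/4}}{3 d \sqrt u}.$$
Since $u \gg \log\log d$, the expected number of ready vertices is at least $(\log d)^2 \ge 2u$. So $E_v$ fails with probability at most $\exp(-(\log d)^2/8)$, and we may take $\rho = 2$.
\end{proof}

\begin{cor}\label{upper}
Let $r \ll d$, and let $u \ge s + 3$ be an integer with $\log\log d \ll u \ll d$. Then $p_c([n]^d,r) \le (1+o(1))\lambda(u)/\Delta$.
\end{cor}

\begin{proof}
By passing to subsequences, we may assume that $u = O(\log d)$ or $u \gg \log d$. In the first case use Lemma~\ref{twostep}. In the second use Lemma~\ref{onestep}, noting that $\lambda(u) \sim u$ and $\Delta - k \sim \Delta$. In both cases Proposition~\ref{reduce} completes the proof.
\end{proof}

Taking $u = s+3$ and using Lemma~\ref{rate}$(d)$, we obtain the upper bound in Theorem~\ref{main}. For the very smallest thresholds, the local event will be that a subcube fills itself.

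\begin{lemma}\label{cube}
Let $\ell$ be larger than some absolute constant, let $p = e^{-\ell}$, and for each integer $u \ge 1$ let $D_u = \ell^{3^u}$. Let $\xi_u(j)$ be the probability that $A$ does not percolate in the $u$-neighbour process on $[2]^j$. Then $\xi_u(j) \le 1 - e^{-D_u}$ for all $j \ge 0$, and $\xi_u(j) \le \exp(-2^{j/4^u})$ for all $j \ge D_u$.
\end{lemma}

\begin{proof}
For $u = 1$ both statements follow from $\xi_1(j) = (1-p)^{2^j}$. Suppose they hold for $u$. Note that $j \ge D_u$ implies $4^u \le \sqrt j$, and hence $2^{j/4^u} \ge 10j$.

If a subcube is infected, then the $(u+1)$-neighbour process fills any parallel adjacent subcube of the same dimension in which the $u$-neighbour process percolates. Starting from a single vertex and doubling repeatedly, we get
$$1 - \xi_{u+1}(j) \, \ge \, p \prod_{i < j} \big(1 - \xi_u(i)\big) \, \ge \, \tfrac12 \, p \, e^{-D_u(D_u+1)} \, \ge \, e^{-2D_u^2} \, \ge \, e^{-D_{u+1}}.$$
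Now let $j \ge D_{u+1} = D_u^3$, and set $x = 2^{j/4^{u+1}} \ge 10j$. Partition $[2]^j$ into $2^{\lfloor j/2 \rfloor}$ subcubes of dimension $\lceil j/2 \rceil$. The $(u+1)$-neighbour process percolates in $[2]^j$ if it percolates in one of these, and the $u$-neighbour process percolates in every subcube of dimension at least $j/2$. There are at most $3^j$ subcubes, so
$$\xi_{u+1}(j) \, \le \, \exp\big( -2^{\lfloor j/2 \rfloor} e^{-2D_u^2} \big) + 3^j e^{-x^2} \, \le \, (1 + 3^j) e^{-x^2} \, \le \, e^{-x}. \qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{small}]
Let $u = s + 3$, $\ell = d^{\,3^{-u-1}}$ and $p = e^{-\ell}$. Then $\ell \to \infty$ and $D_u = d^{1/3}$. A $k$-face $F$ has at least $d/2$ free directions, so each $v \in F$ lies in a copy of $[2]^j$ inside $F$, where $j = \lfloor \sqrt d \rfloor$. Let $E_v$ be the event that the $u$-neighbour process percolates in this copy. Since $u \ge r - k$, it implies that $v$ is infected. By Lemma~\ref{cube} it fails with probability at most $\exp(-2^{\sqrt j}) \le (2d+1)^{-6j}$. So $p$ is locally sufficient, with $\rho = j$, and Proposition~\ref{reduce} applies.
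\end{proof}

\section{Proof of the lower bounds for small thresholds}\label{smallsec}

In this section we shall prove the lower bound in Theorem~\ref{small}, and that in Theorem~\ref{main} when $s \le (\log d)^3$. We begin with the deterministic fact on which the argument rests.

\begin{lemma}\label{volume}
There is an absolute constant $C$ such that, for every non-empty set $Z \subset V$,
\begin{enumerate}
\item[$(a)$] $\log \big| [B(Z,2)]_{17} \big| \le C |Z|^{1/6} \log(d|Z|)$;
\item[$(b)$] $\big| [B(Z,2)]_2 \big| \le (10|Z|)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i \in [d]$, let $P_i$ be the set of values taken by the $i$th coordinate on $B(Z,2)$, so that $|P_i| \le 5|Z|$.

$(a)$ Let $U = [B(Z,2)]_{17}$. A newly infected vertex has infected neighbours in two different directions, so it shares each of its coordinates with an infected neighbour. Hence $U \subset \prod_i P_i$. Identifying $v$ with the set $\{(i,v_i) : i \in [d]\}$, we may thus view $U$ as a family of subsets of a set of size at most $5d|Z|$. By the Sauer--Shelah lemma, it is enough to show that every set shattered by $U$ has size $O(|Z|^{1/6})$.

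A shattered set cannot contain two pairs with the same first entry, so it has the form $\{(i,a_i) : i \in J\}$. Let $j = |J| \ge 9$, and define $\varphi \colon V \to \{0,1\}^J$ by setting $\varphi(v)_i = 1$ if and only if $v_i = a_i$. Then $\varphi(U) = \{0,1\}^J$. Two vertices that are adjacent in direction $i$ either have the same image, or have images that differ exactly in coordinate $i$. In particular, $|\varphi(B(Z,2))| \le (j+1)^2|Z|$.

We claim that $\varphi(B(Z,2))$ percolates in the $9$-neighbour process on $\{0,1\}^J$. Indeed, when a vertex $v$ is added to $U$ it has $17$ earlier neighbours, and we may choose $9$ of them in different directions. Either one of these has the same image as $v$, or their images are $9$ distinct neighbours of $\varphi(v)$. By induction, all of $\varphi(U)$ is infected, as claimed. The theorem of Morrison and Noel now gives
$$\frac19 \binom{j-2}{8} \, \le \, (j+1)^2 |Z|,$$
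and so $j = O(|Z|^{1/6})$.

$(b)$ Let $P_i'$ be the closure of $P_i$ in the $2$-neighbour process on $[n]^1$. It is obtained by filling the gaps of length one, so $|P_i'| \le 2|P_i|$. If $v \notin \prod_i P_i'$, then $v_i \notin P_i'$ for some $i$, and only the neighbours of $v$ in direction $i$ can lie in $\prod_i P_i'$. At most one of them does. So this product is $2$-closed, and it contains $B(Z,2)$.
\end{proof}

We next make precise the idea of a random set made up of rare pieces.

\begin{defn}
Let $\cO$ be a finite set of \emph{objects}, on which the translations of the torus act. Suppose each object $O$ has a non-empty \emph{support} $Z(O) \subset V$ and a \emph{weight} $w(O) \ge 0$, with $Z(O+x) = Z(O) + x$ and $w(O+x) = w(O)$. For a collection $\cC \subset \cO$, write
$$Z(\cC) = \bigcup_{O \in \cC} Z(O) \qquad \text{and} \qquad w(\cC) = \prod_{O \in \cC} w(O).$$
A random set $X \subset V$ is \emph{$c$-sparse} if, for some such $\cO$ and some random collection $\cR \subset \cO$,
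\begin{enumerate}
\item[$(i)$] $|Z(O)| \le c^2$ for every $O \in \cO$, and $\sum_{O \in \cO} w(O) \le e^{-c}|V|$;
\item[$(ii)$] $\Pr(\cC \subset \cR) \le w(\cC)$ for every $\cC \subset \cO$;
\item[$(iii)$] $X \subset B(Z(\cR),2)$.
\end{enumerate}
\end{defn}

The next lemma peels one layer off a sparse set, leaving a much sparser one.

\begin{lemma}\label{peel}
Let $X$ be $c$-sparse, and suppose that either
\begin{enumerate}
\item[$(a)$] $c \ge (\log d)^3$, $h = 17$ and $M = \lceil c \rceil$, or
\item[$(b)$] $c \ge d^4$, $h = 2$ and $M = \lceil e^{\sqrt c} \rceil$.
\end{enumerate}
Then $X \subset Y \cup X'$, where $X'$ is $(Mc/3)$-sparse, and $\Pr(x \in [Y]_h) \le e^{-c/2}$ for every $x \in V$.
\end{lemma}

\begin{proof}
For a non-empty collection $\cC \subset \cO$, let $\overline{\cC} = [B(Z(\cC),2)]_h$. If $|\cC| \le 2M$ then $|Z(\cC)| \le 2Mc^2$. By Lemma~\ref{volume}, $\log|\overline{\cC}|$ is then $O(\sqrt c \log(dc))$ in case $(a)$, and at most $2d\sqrt c$ in case $(b)$. Both bounds are $o(c)$, so
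\begin{equation}\label{vol}
|\overline{\cC}| \, \le \, e^{c/5} \qquad \text{whenever } |\cC| \le 2M.
\end{equation}

Say that $\cC_1$ and $\cC_2$ \emph{touch} if $\overline{\cC_1}$ and $\overline{\cC_2}$ are within distance $2$ of each other. Define \emph{linked} collections recursively: a single object is linked, and so is the union of two disjoint linked collections that touch. Let $a_j|V|$ be the sum of $w(\cC)$ over all linked collections of $j$ objects. By translation invariance and~\eqref{vol}, for every $x \in V$ and $j \le 2M$,
\begin{equation}\label{rooted}
\sum_{\substack{\cC \text{ linked}, \; |\cC| = j \\ x \in \overline{\cC}}} w(\cC) \, \le \, e^{c/5} a_j.
\end{equation}
If $\cC_2$ touches $\cC_1$, then $\overline{\cC_2}$ contains a vertex of $B(\overline{\cC_1},2)$. Therefore, setting $T = (\Delta+1)^2 e^{2c/5}$, we have
$$a_j \, \le \, T \sum_{i=1}^{j-1} a_i a_{j-i} \qquad \text{for } 2 \le j \le 2M.$$
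This is the Catalan recursion. Since $a_1 \le e^{-c}$ and $4T \le e^{c/2}$, it gives
\begin{equation}\label{catalan}
a_j \, \le \, (4T)^{j-1} e^{-cj} \, \le \, e^{-c(j+1)/2} \qquad \text{for } 1 \le j \le 2M.
\end{equation}

Let $\cO'$ be the set of linked collections $\cC$ with $M \le |\cC| \le 2M$, and regard these as new objects, with supports $Z(\cC)$ and weights $w(\cC)$. Let $\cR'$ be a maximal family of pairwise disjoint members of $\cO'$ contained in $\cR$, chosen by some fixed rule, and let $X' = B(Z(\cR'),2)$. We check that $X'$ is $(Mc/3)$-sparse. The new supports have size at most $2Mc^2 \le (Mc/3)^2$, and by~\eqref{catalan} the total weight is at most $e^{-Mc/2}|V|$. If distinct collections $\cC_1,\dots,\cC_t$ all belong to $\cR'$, then they are disjoint and their union is contained in $\cR$. This has probability at most $\prod_i w(\cC_i)$, as required.

Let $\cL$ be the set of objects of $\cR$ that lie in no member of $\cR'$, and let $Y = B(Z(\cL),2)$, so that $X \subset Y \cup X'$. Every linked collection of size at least $M$ contains a member of $\cO'$, as we see by passing repeatedly to the larger of its two parts. So, by the maximality of $\cR'$, every linked subcollection of $\cL$ has fewer than $M$ objects.

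Starting from single objects, merge touching collections for as long as possible. This partitions $\cL$ into linked collections whose closures are at pairwise distance at least $3$. No vertex has neighbours in two of these closures, so their union is $h$-closed, and hence contains $[Y]_h$. Thus, if $x \in [Y]_h$, then $x \in \overline{\cC}$ for some linked $\cC \subset \cR$ with $|\cC| < M$. By $(ii)$, \eqref{rooted} and~\eqref{catalan}, this has probability at most $e^{c/5} \cdot 2e^{-c} \le e^{-c/2}$.
\end{proof}

Repeated use of part $(a)$ makes the sparsity grow doubly exponentially, and repeated use of part $(b)$ makes it grow like a tower.

\begin{prop}\label{sparse}
Let $X$ be $c$-sparse, where $c \ge (\log d)^3$, and let $i \ge 1$ be an integer such that $(c/3)^{2^i} \ge d^4$. Then $\Pr\big(x \in [X]_{m+16i+1}\big) = o(1)$, uniformly in $x \in V$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{peel}$(a)$ $i$ times and then Lemma~\ref{peel}$(b)$ $m$ times, each time to the set $X'$ produced by the previous application. Let $c = c_0, c_1, \dots, c_{i+m}$ be the successive sparsities. For $t < i$ we have $c_{t+1}/3 \ge (c_t/3)^2$, so $c_i \ge d^4$, and part $(b)$ is indeed applicable. For $t \ge i$ we have $c_{t+1}^{1/4} \ge \exp(\sqrt{c_t}/4) \ge \exp(c_t^{1/4})$. Hence
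$$c_{i+m}^{1/4} \, \ge \, \exp^{(m)}(d) \, \ge \, \max\{n,d\}.$$
By $(i)$ and $(ii)$, the last sparse set is therefore non-empty with probability at most $n^d e^{-c_{i+m}} = o(1)$.

If it is empty, then $X$ is covered by the layers $Y_0,\dots,Y_{i+m-1}$ that we have peeled off. Let $h_t$ be the value of $h$ used for $Y_t$. Since $\sum_t (h_t - 1) = 16i + m$, Observation~\ref{union} gives
$$[X]_{m+16i+1} \, \subset \, \bigcup_t \, [Y_t]_{h_t}.$$
The probability that $x$ lies in this union is at most $\sum_t e^{-c_t/2} = o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{small}]
Let $c = d^{\,2^{-s/20}}$ and $p = e^{-c}$. Since $s \le \frac12\log\log d$, we have $c \ge (\log d)^3$. The set $A$ is $c$-sparse: take the objects to be single vertices, each of weight $p$. Let $i = \lfloor (s-1)/16 \rfloor$, so that $m + 16i + 1 \le r$. Since $s \ge 400$, we have $i \ge s/20 + 3$, and so $(c/3)^{2^i} \ge c^{2^{i-1}} \ge d^4$. By Proposition~\ref{sparse}, a given vertex is infected with probability $o(1)$.
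\end{proof}

In the range of Theorem~\ref{main}, the set $A$ itself is far too dense for this argument. We shall apply it instead to the places where the infection spreads unusually far, which are rare by the next lemma.

\begin{lemma}\label{localsmall}
Let $u \to \infty$, let $N = \lceil (\log d)^3 \rceil$, and suppose that $r_0 = \lceil u + 40\log\log d \rceil$ is at most $N$. Let $p = (1-\eps)\lambda(u)/\Delta$. Then there exists $\delta = o(1)$ such that, for every $1 \le j \le 2N$, the expected number of connected $r_0$-heavy sets of size $j$ containing a given vertex is at most $\delta^j$.
\end{lemma}

\begin{proof}
Fix a set $S$ of size $j$, and let $W$ be the set of vertices with at least two neighbours in $S$. By Lemma~\ref{geom}$(b)$ we have $|W| \le j^2$. Since $p \le N/d$,
$$\Pr\big( |A \cap W| \ge 2j \big) \, \le \, (j^2 p)^{2j} \, \le \, d^{-3j/2}.$$
Suppose that $|A \cap W| < 2j$, and let $S' = S \cup (A \cap W)$. The vertices of $W$ contribute at most $2e(S')$ to $\sum_{v \in S} g(v)$, and by Lemma~\ref{geom}$(a)$,
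$$2e(S') + e(S) \, \le \, 9j \log_2(6N) \, \le \, (40\log\log d - 1)j.$$
So if $S$ is $r_0$-heavy, then $A$ contains at least $uj$ of the vertices that have exactly one neighbour in $S$. There are at most $\Delta j$ such vertices, so by Lemma~\ref{rate}$(a)$ and $(b)$ this has probability at most $(e^{-\eps^2u/2}/d)^j$. By Lemma~\ref{geom}$(c)$, we may take $\delta = 2e\big(d^{-1/2} + e^{-\eps^2 u/2}\big)$.
\end{proof}

\begin{prop}\label{lowersmall}
Let $\log\log d \ll s \le (\log d)^3$, let $u = s - 80\log\log d$, and let $p = (1-\eps)\lambda(u)/\Delta$. Then $\Pr(x \in [A]_r) = o(1)$ for every $x \in V$.
\end{prop}

\begin{proof}
Let $N$, $r_0$ and $\delta$ be as in Lemma~\ref{localsmall}. Take as objects the connected sets $S \subset V$ with $N \le |S| \le 2N$. Set $Z(S) = S$, and let $w(S)$ be the probability that $S$ is $r_0$-heavy. Let $\cR$ be a maximal family of $r_0$-heavy objects at pairwise distance at least $3$, chosen by some fixed rule, and let $X = B(Z(\cR),2)$.

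The set $X$ is $N$-sparse. Indeed, the total weight is at most $|V|\sum_{j \ge N} \delta^j \le e^{-N}|V|$. Moreover, whether $S$ is heavy depends only on $A \cap B(S,1)$, so these events are independent for objects at pairwise distance at least $3$. Let $i = \lceil \log_2(4\log d) \rceil$ and $b = m + 16i + 1$. By Proposition~\ref{sparse},
\begin{equation}\label{Xsmall}
\Pr\big( x \in [X]_b \big) \, = \, o(1).
\end{equation}

Now run the $r_0$-neighbour process from $A$, but never add a vertex of $X$, and let $A'$ be the final set. Then $A' \setminus A$ is $r_0$-legal and disjoint from $X$. By the maximality of $\cR$, every $r_0$-heavy object meets $X$. So, by Lemma~\ref{ALlemma}$(a)$, each component of $A' \setminus A$ has fewer than $N$ vertices. These components are $r_0$-heavy, and therefore
\begin{equation}\label{Asmall}
\Pr(x \in A') \, \le \, p + \sum_{j \ge 1} \delta^j \, = \, o(1).
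\end{equation}

Finally, a vertex outside $A' \cup [X]_b$ has at most $r_0 - 1$ neighbours in $A'$, and at most $b - 1$ in $[X]_b$. Since $16i \le 24\log\log d$, we have
$$r_0 + b - 2 \, \le \, m + s - 16\log\log d \, < \, r.$$
Thus $A' \cup [X]_b$ is $r$-closed, and so contains $[A]_r$. The result follows from~\eqref{Xsmall} and~\eqref{Asmall}.
\end{proof}

\section{Proof of the lower bound for large thresholds}\label{largesec}

Throughout this section, $r \le \Delta/2$, $s \gg (\log d)^2$ and
$$p \, = \, (1-\eps)\,\frac{s}{\Delta - m},$$
and `legal' and `heavy' mean $r$-legal and $r$-heavy. When $m$ is comparable to $d$, it matters that a neighbour supplied by one of the $m$ scales cannot be counted a second time as an element of $A$. To keep track of this we shall work from the largest scale downwards, cutting boxes into slabs in the manner of Cerf and Cirillo~\cite{CC}.

A \emph{chamber} is a pair $(R,I)$, where $R \subset \Z^d$ is a finite box with all sides at least $2$, and $I \subset [d]$. (We shall need chambers only when $n \ge 3$, so that $\Delta = 2d$.) A \emph{wall} of the chamber is a vertex outside $R$ that is adjacent to $R$ in a direction belonging to $I$. For $v \in R$, let $g(v)$ be the number of neighbours of $v$ that are walls or lie in $A$. Legal and heavy sets in the chamber are subsets of $R$, and are defined using this function $g$. Let $t_0 = d^5$.

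\begin{lemma}\label{locallarge}
Let $1 \le j \le 2t_0$. In the torus, and in every chamber with $|I| \le m$, the expected number of connected heavy sets of size $j$ containing a given vertex is at most $d^{-j}$.
\end{lemma}

\begin{proof}
Fix a set $S$ of size $j$. Each $v \in S$ is adjacent to at most $m$ walls, so
$$\Ex\, g(v) \, \le \, m + p(\Delta - m) \, = \, r - \eps s.$$
For each vertex $x$ that is not a wall, let $\nu(x)$ be the number of its neighbours in $S$. Let $\tau = 28\log_2 d$ and $W = \{x : \nu(x) > \tau\}$. Since $|S \cup W| \le (\Delta+1)j \le d^7$, Lemma~\ref{geom}$(a)$ gives
$$\tau|W| \, \le \, \sum_{x \in W} \nu(x) \, \le \, 2e(S \cup W) \, \le \, \frac{\tau}{2}\big(j + |W|\big).$$
Hence $|W| \le j$ and $\sum_{x \in W}\nu(x) \le \tau j$. Also $e(S) \le \tau j$. So if $S$ is heavy, then
$$Y \, := \, \sum_{x \notin W} \nu(x)\big( \mathbf{1}[x \in A] - p \big) \, \ge \, (\eps s - 1 - 2\tau)j \, \ge \, \frac{\eps s j}{2},$$
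where the sum is over vertices that are not walls. The terms of $Y$ are independent and bounded by $\tau$. As $m \le \Delta/2$, we have $\mathrm{Var}(Y) \le \tau p \Delta j \le 2\tau s j$. By Bernstein's inequality, $S$ is heavy with probability at most
$$\exp\Big( - \frac{\eps^2 s j}{18\tau} \Big) \, \le \, d^{-3j},$$
since $s \gg (\log d)^2$. Now apply Lemma~\ref{geom}$(c)$.
\end{proof}

Let $q_k(t)$ be the supremum, over all chambers with $|I| \le k$ and all sides at most $3t$, of the probability that the chamber contains a connected legal set of diameter at least $t$.

\begin{lemma}\label{slice}
For all integers $k \ge 1$ and $T > t \ge 1$,
$$q_{k-1}(T) \, \le \, 3dT \, \Big( (3T)^d q_k(t) \Big)^{\lfloor T/(t+1) \rfloor}.$$
\end{lemma}

\begin{proof}
Let $(R,I)$ be a chamber with $|I| \le k-1$ and sides at most $3T$, and suppose it contains a connected legal set $S$ of diameter at least $T$. Then, for one of at most $3dT$ pairs $(i,a)$, there is a path in $S$ from the hyperplane $x_i = a$ to the hyperplane $x_i = a + T$. Fix such a pair, and cut $\lfloor T/(t+1) \rfloor$ disjoint slabs out of $R$ between these hyperplanes, each of side $t+1$ in direction $i$. Let $I' = I \cup \{i\}$.

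For each slab $R'$, the set $S \cap R'$ is legal in the chamber $(R',I')$. Indeed, a neighbour of a vertex $v \in R'$ that lies in $S \setminus R'$ did not contribute to $g(v)$ before, and is now a wall. The path crosses $R'$, so $S \cap R'$ has a component of diameter at least $t$. By Lemma~\ref{ALlemma}$(b)$, for some $v \in R'$ there is a connected legal set of diameter at least $t$ inside the box $R'' = R' \cap (v + [-t,t]^d)$. This set is also legal in the chamber $(R'',I')$, whose sides lie between $2$ and $3t$.

It follows that $(R',I')$ contains a connected legal set of diameter at least $t$ with probability at most $(3T)^d q_k(t)$. This event depends only on the vertices whose $i$th coordinate lies in the range of $R'$, since $i \in I'$. So these events are independent for different slabs, and the lemma follows.
\end{proof}

Define $t_{j+1} = \lceil \exp(\sqrt{t_j}) \rceil$ for each $j \ge 0$. Then $t_j^{1/4} \ge \exp^{(j)}(d)$, by induction, and in particular $t_m \ge n$.

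\begin{lemma}\label{scales}
$q_{m-j}(t_j) \le \exp(-t_j^{3/4})$ for every $0 \le j \le m$.
\end{lemma}

\begin{proof}
A connected set of diameter at least $t_0$ has at least $t_0$ vertices. So Lemmas~\ref{ALlemma}$(a)$ and~\ref{locallarge} give $q_m(t_0) \le (3t_0)^d \cdot 2d^{-t_0} \le \exp(-t_0^{3/4})$. For the induction step, note that
\begin{equation}\label{entropy}
(4t_{j+1})^d \, \le \, \exp\big(2d\sqrt{t_j}\big) \, \le \, \exp\big(t_j^{3/4}/2\big),
\end{equation}
because $t_j \ge d^5$. Hence Lemma~\ref{slice} gives
$$q_{m-j-1}(t_{j+1}) \, \le \, 3dt_{j+1} \exp\big( - \lfloor t_{j+1}/(t_j+1) \rfloor \big) \, \le \, \exp\big( - t_{j+1}^{3/4} \big),$$
since $t_j \le (\log t_{j+1})^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{large}]
Fix $x \in V$. We shall show that $\Pr(x \in [A]_r \setminus A) = o(1)$. Since $p \le 1/2$, Markov's inequality will then give
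$$\Pr(A \text{ percolates}) \, \le \, \Pr\big( |A| \ge 3|V|/4 \big) + 4\,\Pr\big(x \in [A]_r \setminus A\big) \, = \, o(1).$$
Suppose that $x \in [A]_r \setminus A$, and let $H$ be the component of this set containing $x$, so that $H$ is legal. There are three cases.

If $|H| < t_0$, then $x$ lies in a connected heavy set of size less than $t_0$. By Lemma~\ref{locallarge}, this has probability at most $2/d$.

Suppose next that $|H| \ge t_0$, and that either $n < 4t_0$ or $H$ has diameter less than $t_0$. Then $H$ lies in a fixed set of at most $(4t_0)^d$ vertices. By Lemmas~\ref{ALlemma}$(a)$ and~\ref{locallarge}, this case has probability at most $(4t_0)^d \cdot 2d^{-t_0} = o(1)$.

In the remaining case, let $j \ge 0$ be maximal such that $4t_j \le n$ and $H$ has diameter at least $t_j$. Then $j < m$, and $H$ lies in a fixed set of at most $(4t_{j+1})^d$ vertices, namely either a box centred at $x$ or the whole torus. By Lemma~\ref{ALlemma}$(b)$, for some $v$ in this set the box $v + [-t_j,t_j]^d$ contains a connected legal set of diameter at least $t_j$. Since $2t_j + 3 \le n$, this box may be treated as a chamber with $I = \emptyset$. By Lemma~\ref{scales} and~\eqref{entropy}, the probability of this case is at most
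$$\sum_{j < m} (4t_{j+1})^d \, q_0(t_j) \, \le \, \sum_{j \ge 0} \exp\big( - t_j^{3/4}/2 \big) \, = \, o(1). \qedhere$$
\end{proof}

We can now complete the proofs of our main results.

\begin{proof}[Proof of Theorem~\ref{main}]
By passing to subsequences, we may assume that $s > (\log d)^3$ for all $d$, or that $s \le (\log d)^3$ for all $d$. In the first case the result follows from Theorem~\ref{large}, since $m \le r \ll d$ and $\psi((\log d)/s) \to 1$. In the second, Corollary~\ref{upper} and Proposition~\ref{lowersmall} give
$$\big(1 - o(1)\big)\,\lambda(s - 80\log\log d) \, \le \, \Delta \cdot p_c\big([n]^d,r\big) \, \le \, \big(1 + o(1)\big)\,\lambda(s+3).$$
By Lemma~\ref{rate}$(d)$, both sides are equal to
$$\lambda(s) \exp\bigg( o(1) + O\Big( \frac{\log\log d}{s} + \frac{\log d \,\log\log d}{s^2} \Big) \bigg),$$
as required. The four special cases follow from the properties of $\psi$ listed in Section~\ref{results}.
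\end{proof}

\begin{proof}[Proof of Corollary~\ref{char}]
If $r \gg \log d + \log_* n$, then $s \sim r \gg \log d$, and Theorem~\ref{main} gives $p_c \sim r/\Delta$. Otherwise, one of the following holds along a subsequence, for some constants $C \ge 1$ and $0 < \gamma < 1$. In each case we apply Corollary~\ref{upper}.
\begin{itemize}
\item $r \le \sqrt{\log d}$. Take $u = \lceil \sqrt{\log d} \rceil + 3$. Then $\lambda(u) \le u d^{-1/u} = o(1)$.
\item $\sqrt{\log d} \le r \le C\log d$. Take $u = r + 3$. Then $\lambda(u) \le \psi(1/2C)\,u$.
\item $r \gg \log d$ and $m \ge \gamma r$. Take $u = \lceil (1-\gamma)r \rceil + 3$. Then $\lambda(u) \le u$.
\end{itemize}
So along this subsequence $\limsup \Delta p_c/r < 1$.
\end{proof}

\section{Further questions and conjectures}\label{qusec}

Theorem~\ref{main} does not give $p_c$ up to a factor of $1 + o(1)$ when $s = O(\sqrt{\log d\log\log d})$. Not far below this point a more delicate answer must be expected, because for $s \ll \sqrt{\log d}$ changing $s$ by one changes $\lambda(s)$ by an unbounded factor. For the hypercube, we expect the transition to occur when the vertices that lack just one infected neighbour have density about $1/d$.

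\begin{conj}
If $\log\log d \ll r \ll d$, then $p_c([2]^d,r) = (1+o(1))\,\lambda(r-1)/d$.
\end{conj}

If this is true, then the dependence on $n$ should resemble a staircase, with one step for each exponential.

\begin{prob}
Let $\log\log d \ll s \ll \sqrt{\log d}$. Is $\Delta \cdot p_c([n]^d,r)$ asymptotic to $\lambda(u)$, for an integer $u = s + O(1)$, for all $n$ outside some transitional ranges? If so, where are these ranges?
\end{prob}

Finally, Theorems~\ref{main} and~\ref{small} place the change from superpolynomial to polynomial decay at $s = \Theta(\log\log d)$, but our constants are certainly not optimal.

\begin{prob}
Determine $p_c([n]^d,r)$ when $s = \alpha\log\log d$. Does the change occur at $\alpha = 1/\log 2$?
\end{prob}

\section{Appendix: proofs of the tools in Section~\ref{tools}}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{geom}]
For $(a)$, let $X$ be uniform on $S$, and let $H$ denote binary entropy. By the chain rule,
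$$\log_2|S| \, = \, H(X) \, \ge \, \sum_{i=1}^d H\big(X_i \mid X_j : j \ne i\big).$$
The $i$th term is at least the probability that $X$ has a neighbour in $S$ in direction $i$. Each vertex has at most two neighbours in each direction, so the sum is at least half of the average degree of $S$, which is $e(S)/|S|$.

For $(b)$, two distinct vertices with a common neighbour differ in one or two coordinates. In the first case all their common neighbours lie on the line through them, and in the second a common neighbour takes one of the two coordinates from each vertex. Either way there are at most two.

For $(c)$, explore the set by breadth-first search, and record for each of its $j$ vertices which edges lead to new vertices. This determines the set, so there are at most $\binom{Dj}{j-1} \le (eD)^j$ possibilities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rate}]
For $(a)$, apply Markov's inequality to $z^X$ with $z = u/\mu$, using $\Ex z^X \le e^{\mu j(z-1)}$. For $(b)$, write $\lambda = \lambda(u) \le u$, and note that
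$$\Phi(u,(1-\eps)\lambda) - \Phi(u,\lambda) \, = \, -u\log(1-\eps) - \eps\lambda \, \ge \, \eps^2u/2.$$
For $(c)$, we have $\Phi(u,\lambda) - \Phi(u,\mu) = \int_\lambda^\mu \frac{u-y}{y}\,\mathrm{d}y \ge (u-\mu)\log(\mu/\lambda)$. For $(d)$, differentiate the identity $\Phi(u,\lambda(u)) = \log d$. With $x = \lambda/u$, this gives
$$\frac{\lambda'(u)}{\lambda(u)} \, = \, \frac{\log(1/x)}{u(1-x)} \, \le \, \frac{1 + \log(1/x)}{u},$$
and $\log(1/x) = (\log d)/u + 1 - x$ by the definition of $\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{peierls}]
Let $H$ be such a connected set, and let $T$ be a maximal subset of $H$ whose points are at pairwise distance more than $2\rho$. A ball of radius $2\rho$ has at most $(2d+1)^{2\rho} \le \sqrt N$ vertices, so $|T| \ge \sqrt N$. Moreover, $T$ is connected in the graph that joins vertices at distance at most $4\rho+1$. So it has a subset of size $t = \lceil \sqrt N \rceil$ that is connected in this graph. By Lemma~\ref{geom}$(c)$, there are at most $|W|\big(e(2d+1)^{4\rho+1}\big)^t$ choices for this subset. For each of them the events $E_v$ are independent, and all fail with probability at most $(2d+1)^{-6\rho t}$. The product of these two bounds is at most $|W|e^{-t}$.
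\end{proof}

\begin{proof}[Proof of Lemma~\ref{ALlemma}]
Add the vertices of $S$ one at a time in a legal order. At every stage, each component of the current set is legal.

For $(a)$, let $v$ be the first vertex that creates a component of size at least $N$. The components that it joins each have fewer than $N$ vertices. Attach them to $v$ one at a time, stopping as soon as the resulting set $S'$ has at least $N$ vertices. Then $S'$ is connected and $|S'| \le 2N$. Since $S' \setminus \{v\}$ is legal and $|S'| \ge r$,
$$\sum_{y \in S'} g(y) + e(S') \, \ge \, r\big(|S'| - 1\big) \, \ge \, (r-1)|S'|.$$

For $(b)$, let $v$ be the first vertex that creates a component of diameter at least $t$. Each of the components that it joins has diameter at most $t-1$ and contains a neighbour of $v$. So the new component lies in $v + [-t,t]^d$.
\end{proof}

\end{document}
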